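\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\esp}{\mathbb E}
\newcommand{\proba}{\mathbb P}
\newcommand{\MM}{\mathsf M}
\newcommand{\dd}{\mathsf d}
\newcommand{\calF}{\mathcal F}
\renewcommand{\d}{{\rm d}}
\renewcommand{\i}{{\rm i}}
\newcommand{\topp}[1]{^{(#1)}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\re}{Re}

\title[Log-correlated and bi-fractional Brownian motions]{The exact range of log-correlated and bi-fractional Brownian motions}
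\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
Wang introduced a family of log-correlated Gaussian processes with parameter $H$, and decomposed their kernels into positive definite functions when the metric is measure definite and $H\le1/2$. Here the decomposition and a stochastic-integral representation are obtained without measure definiteness. The exact range of $H$ is then found on Euclidean and hyperbolic spaces. On $\R^n$ every $H>0$ is allowed if $n\le2$, and there is an explicit critical value $H_n>1$ if $n\ge3$. The same method gives, in closed form, all the pairs $(H,K)$ for which the bi-fractional Brownian motion exists on $\R^n$, a question that was open already for $n=1$. On the half-line, a conjecture of Egorov on the existence boundary is proved.
\end{abstract}
\maketitle

\section{Overview}

A log-correlated Gaussian process is a generalized process whose covariance kernel has a logarithmic singularity on the diagonal. Such processes are the input of the multiplicative chaos of Kahane \cite{Kahane}; see \cite{RV} for a survey. Kahane's construction applies to kernels that are {\em $\sigma$-positive}, that is, countable sums of continuous, non-negative and positive definite functions.

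Let $(\MM,\dd)$ be a separable metric space with a marked point $o$, and write $|x|=\dd(o,x)$. For $H,K>0$ set
\[
R^{H,K}(x,y):=\bigl(|x|^{2H}+|y|^{2H}\bigr)^K-\dd^{2HK}(x,y).
\]
When this function is positive definite, we say that the {\em bi-fractional Brownian motion} $G^{H,K}$ exists on $\MM$. It is the centered Gaussian process with covariance $2^{-K}R^{H,K}$ \cite{HV}. Wang \cite{Wang} studied the limit
\[
\Gamma\topp H(x,y):=\lim_{K\downarrow0}\frac{R^{H,K}(x,y)}K=\log\frac{|x|^{2H}+|y|^{2H}}{\dd^{2H}(x,y)},
\]
where $\Gamma\topp H(o,o)=0$. The main theorem of \cite{Wang} assumes that $H\le1/2$ and that $\dd$ is measure definite, meaning that $\dd(x,y)=\mu(A_x\Delta A_y)$ for some measure $\mu$ and sets $A_x$ of finite measure. It states that $\Gamma\topp H$ is then a covariance kernel, and that
\begin{equation}\label{eq:decomp}
\Gamma\topp H(x,y)=\int_0^\infty\Gamma_r\topp H(x,y)\,\d r\quad\mbox{with each $\Gamma_r\topp H$ positive definite.}
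\end{equation}
(There $\mu(A_x)$ appears in place of $|x|$, which amounts to adjoining a point $o$ with $A_o=\emptyset$.)

Our aim is to remove the assumption on the metric and to find the whole range of $H$. The second question is the boundary case $K=0$ of the existence problem for $G^{H,K}$, which was raised in \cite{LV} and is recorded in \cite{Wang} as open even on $\R$. We solve the two problems together.

\subsection{From a single bi-fractional Brownian motion to the log-correlated process}
Fix a Radon measure $\lambda$ on $\MM$ such that $\Gamma\topp H$ is $\lambda\otimes\lambda$-integrable on compact sets; on manifolds we take the volume measure. Let $\calF$ be the space of bounded measurable functions with compact support. We call $\Gamma\topp H$ a {\em covariance kernel} if
\[
\int_\MM\int_\MM\Gamma\topp H(x,y)f(x)f(y)\lambda(\d x)\lambda(\d y)\ge0\quad\mbox{for all }f\in\calF.
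\]

\begin{theorem}\label{thm:general}
Let $H>0$, and assume that $G^{H,K}$ exists on $\MM$ for some $K\in(0,1]$.
\begin{enumerate}[(i)]
\item $\Gamma\topp H$ is a covariance kernel, and \eqref{eq:decomp} holds with
\begin{equation}\label{eq:Gr}
\Gamma_r\topp H(x,y)=\frac1{Kr}\Bigl(e^{-r\dd^{2HK}(x,y)}-e^{-r(|x|^{2H}+|y|^{2H})^K}\Bigr).
\end{equation}
\item $\Gamma\topp H$ is $\sigma$-positive if and only if it is non-negative. This is always so for $H\le1/2$.
\item $G^{H,K'}$ exists for every $K'\in(0,K]$.
\end{enumerate}
\end{theorem}

By Schoenberg's criterion, the assumption holds with $K=1$ exactly when $\dd^{2H}$ is of negative type. So the theorem covers every metric of negative type with $H\le1/2$, and in particular the setting of \cite{Wang}. The freedom to take $K<1$ is what allows larger values of $H$. A stochastic-integral representation in the same generality is given in Theorem \ref{thm:SI}.

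\begin{example}
Let $\dd$ be the geodesic distance on $\Sph^n$, and adjoin a point $o$ at distance $\pi/2$ from the whole sphere. This gives the rotation-invariant kernel $\log(2(\pi/2)^{2H}/\dd^{2H})$ of \cite{Wang}. For $H\ge1/2$ and $K=1/(2H)$ we have
\[
R^{H,K}(x,y)=(2^K-1)\pi/2+\arcsin\langle x,y\rangle,\quad x,y\in\Sph^n,
\]
which is positive definite because $\arcsin$ has non-negative Taylor coefficients. Hence Theorem \ref{thm:general} applies to this kernel for all $H>0$.
\end{example}

\subsection{The exact ranges}
In the next two results $\MM=\R^n$, $o=0$, and $\dd$ is the Euclidean metric. Set $H_1=H_2=\infty$ and
\[
H_n:=\Bigl(1-\frac6{\pi^2}\sum_{k=0}^\infty\frac1{(k+n/2)^2}\Bigr)^{-1/2},\quad n\ge3.
\]
Thus $H_3=\pi/\sqrt{24-2\pi^2}\approx1.52$, $H_4=\pi/\sqrt6\approx1.28$, and $H_n\downarrow1$ as $n\to\infty$.

\begin{theorem}\label{thm:log}
On $\R^n$, $\Gamma\topp H$ is a covariance kernel if and only if $H\le H_n$. In this case it has a decomposition \eqref{eq:decomp}.
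\end{theorem}

\begin{theorem}\label{thm:bif}
If $H\le1$, then $G^{H,K}$ exists on $\R^n$ if and only if $K\le\min(2,1/H)$. If $H>1$, then it exists if and only if $HK<1$ and
\begin{equation}\label{eq:main}
\frac{\Gamma(1-K)}{\Gamma(1-K/2)^2}\cdot\frac{\Gamma(n/2)\,\Gamma(n/2+HK)}{\Gamma(n/2+HK/2)^2}\ge\frac{\Gamma(1-HK)}{\Gamma(1-HK/2)^2}.
\end{equation}
For $1<H<H_n$, equality holds in \eqref{eq:main} for exactly one $K=K_n(H)\in(0,1/H)$, and $G^{H,K}$ exists if and only if $K\le K_n(H)$. For $H\ge H_n$, it exists for no $K>0$.
\end{theorem}

Here $\Gamma$ without a superscript is Euler's function. For $n\ge3$ and $H=H_n$, the log-correlated process therefore exists although no bi-fractional Brownian motion with the same $H$ does.

The answer on the half-line $\R_+=[0,\infty)$ is different from the one on $\R$. For $H>1$ and $a=HK<1$, put
\[
\Psi_K(u):=\frac{\Gamma(1+2a)\Gamma(1-K)}{\Gamma(1+a)\Gamma(1-a)}\cdot\frac{\cosh(\pi u)\,|\Gamma(1-a+\i u)|^2}{|\Gamma(1-K/2+\i u/(2H))|^2}.
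\]

\begin{theorem}\label{thm:half}
Let $H>1$. The system $\Psi_K(u)=1$, $\Psi_K'(u)=0$ has exactly one solution with $1/(2H)<K<1/H$ and $u>0$. If $K_+(H)$ denotes this value of $K$, then $G^{H,K}$ exists on $\R_+$ if and only if $K\le K_+(H)$. Moreover,
\[
2HK_+(H)-1\sim\frac{\log2}{\log H}\quad\mbox{as }H\to\infty.
\]
\end{theorem}

Since $\Gamma\topp H\ge0$ on $\R_+$, this kernel is $\sigma$-positive there for all $H>0$. Our last result shows that the bound $H\le1/2$ cannot be improved for all metrics of negative type simultaneously.

\begin{theorem}\label{thm:hyp}
On the real hyperbolic space $\HH^n$, $n\ge2$, $\Gamma\topp H$ is a covariance kernel if and only if $H\le1/2$. The process $G^{H,K}$ exists if and only if $H\le1/2$, $K\le2$ and $2HK\le1$.
\end{theorem}

{\bf Plan of the paper.} Section \ref{sec:SI} treats general metric spaces. Section \ref{sec:Rn} contains the proofs of Theorems \ref{thm:log} and \ref{thm:bif}. Its key step is Lemma \ref{lem:zero}, by which a certain spectral density is non-negative everywhere as soon as it is non-negative at the origin. Theorems \ref{thm:half} and \ref{thm:hyp} are proved in Sections \ref{sec:half} and \ref{sec:hyp}.

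\subsection{Related results in the literature}

\begin{remark}
On $\R$, the process $G^{H,K}$ was constructed by Houdr\'e and Villa \cite{HV} for $H,K\le1$, and by Bardina and Es-Sebaiy \cite{BES} for $1<K\le2$, $HK\le1$. Metrics of negative type are treated by Ma \cite{Ma}. For these metrics and $H\le1/2$, the covariance property of $\Gamma\topp H$, without \eqref{eq:decomp}, is noted in \cite[Proposition 1.1]{Wang}. The positive definiteness of \eqref{eq:Gr} for $K=1$ is the step used in \cite{HV}; see \cite[Proposition 2.1]{LV}. Our point in Theorem \ref{thm:general} is that this step can be started from any admissible $K\le1$, using the decomposition of Lei and Nualart \cite{LN}.
\end{remark}

\begin{remark}
The closest work for $H>1$ is by Lifshits and Volkova \cite{LV}, whose spectral approach through the Lamperti transformation we follow. They proved \cite[Proposition 3.1]{LV} that
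\begin{equation}\label{eq:nec}
\mbox{if $G^{H,K}$ exists on $\R_+$, then $K\le2$ and $HK\le1$.}
\end{equation}
On $\R_+$, they reduced existence to the inequality $\Psi_K(u)\ge1$ for all $u$, examined it numerically, and computed the spectral density of the limit as $K\downarrow0$. They stated Egorov's conjecture that a threshold such as $K_+(H)$ exists, and they left $\R$ and $\R^n$ open. Existence on $\R_+$ was later proved for $2HK=1$ in \cite{DW} and for $2HK\le1$ by Talarczyk \cite{Tal}. The latter paper also shows that $\limsup 2HK\le1$ along admissible pairs as $H\to\infty$, and points out that the numerical values of $HK$ in \cite{LV} stay close to $0.6$. The logarithmic rate in Theorem \ref{thm:half} accounts for this discrepancy.
\end{remark}

\begin{remark}
One example from \cite{Wang} is not settled here: the geodesic sphere with $o\in\Sph^n$. Theorem \ref{thm:general} covers $H\le1/2$ in that case, and we do not know the exact range.
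\end{remark}

\section{A stochastic-integral representation}\label{sec:SI}

Assume until Lemma \ref{lem:strict} inclusive that $K\in(0,1]$ and that $G^{H,K}$ exists. Write
\[
a=HK,\quad A(x,y)=(|x|^{2H}+|y|^{2H})^K,\quad B(x,y)=\dd^{2a}(x,y),\quad R=A-B.
\]
We shall use the identity
\begin{equation}\label{eq:power}
p^\theta-q^\theta=\frac\theta{\Gamma(1-\theta)}\int_0^\infty(e^{-rq}-e^{-rp})\frac{\d r}{r^{1+\theta}},\quad p,q\ge0,\ \theta\in(0,1).
\end{equation}
The function $S(x,y):=|x|^{2a}+|y|^{2a}-A(x,y)$ is positive definite \cite{LN}. Indeed, it vanishes if $K=1$, and otherwise \eqref{eq:power} gives
\[
S(x,y)=\frac K{\Gamma(1-K)}\int_0^\infty(1-e^{-r|x|^{2H}})(1-e^{-r|y|^{2H}})\frac{\d r}{r^{1+K}}.
\]
On a probability space $(\Omega',\proba')$, let $X$ and $Z$ be independent centered Gaussian processes with covariances $S$ and $R$. They are continuous in mean square, so we may take them jointly measurable. With $\cas=\cos+\sin$, define the bounded random functions
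\[
h_r(x):=\cas\bigl(\sqrt r(X_x+Z_x)\bigr)-e^{-rR(x,x)/2}\cas(\sqrt rX_x),\quad r>0.
\]
Let $M$ be a Gaussian random measure on $(0,\infty)\times\Omega'$ with control measure $(Kr)^{-1}\d r\,\d\proba'$, normalized so that $g\mapsto\int g\,\d M$ is an isometry.

\begin{theorem}\label{thm:SI}
We have $\esp'(h_r(x)h_r(y))=e^{-rB(x,y)}-e^{-rA(x,y)}$. The integrals
\[
G^H(f):=\int_{(0,\infty)\times\Omega'}\int_\MM h_r(x)f(x)\lambda(\d x)\,M(\d r\,\d\omega'),\quad f\in\calF,
\]
are well defined, and they form a centered Gaussian family with
\[
\esp\bigl(G^H(f)G^H(g)\bigr)=\int_\MM\int_\MM\Gamma\topp H(x,y)f(x)g(y)\lambda(\d x)\lambda(\d y).
\]
\end{theorem}

\begin{proof}
The process $W=X+Z$ has covariance $|x|^{2a}+|y|^{2a}-B(x,y)$. Hence $\esp'(W_x-W_y)^2=2B(x,y)$, and by independence
\[
\esp'(X_x-X_y)^2+R(x,x)+R(y,y)=2B(x,y)+2R(x,y)=2A(x,y).
\]
Since $\cas p\cas q=\cos(p-q)+\sin(p+q)$, we obtain
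\[
\esp'\bigl(\cas(\sqrt rW_x)\cas(\sqrt rW_y)\bigr)=e^{-rB(x,y)}.
\]
Next, $V_x:=\esp'(\cas(\sqrt rW_x)\mid X)=e^{-rR(x,x)/2}\cas(\sqrt rX_x)$, and in the same way
\begin{equation}\label{eq:eA}
\esp'(V_xV_y)=e^{-rA(x,y)}.
\end{equation}
As $h_r(x)=\cas(\sqrt rW_x)-V_x$, the first claim follows from the orthogonality property of conditional expectations.

Let $\Gamma_r\topp H$ be given by \eqref{eq:Gr}. Frullani's integral gives
\[
\int_0^\infty\Gamma_r\topp H\d r=\frac1K\log\frac AB=\Gamma\topp H,
\]
both sides being infinite when $x=y\ne o$ and zero when $x=y=o$. The sign of $\Gamma_r\topp H(x,y)$ does not depend on $r$, so also $\int_0^\infty|\Gamma_r\topp H|\d r=|\Gamma\topp H|$. Therefore Fubini's theorem applies, and
\[
\int_0^\infty\esp'\Bigl(\int_\MM h_rf\,\d\lambda\Bigr)^2\frac{\d r}{Kr}=\int_\MM\int_\MM\Gamma\topp H(x,y)f(x)f(y)\lambda(\d x)\lambda(\d y)<\infty.
\]
The remaining claims follow by polarization.
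\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (i) has just been proved. If $\Gamma\topp H\ge0$, then $B\le A$ and $0\le\Gamma_r\topp H\le R/K$. The functions $\int_j^{j+1}\Gamma_r\topp H\d r$, $j\ge0$, are then continuous, non-negative and positive definite, and their sum is $\Gamma\topp H$. The converse is obvious. For $H\le1/2$ we have $\dd^{2H}(x,y)\le(|x|+|y|)^{2H}\le|x|^{2H}+|y|^{2H}$. This proves (ii). Finally, for $\theta\in(0,1)$, \eqref{eq:power} expresses $R^{H,\theta K}=A^\theta-B^\theta$ as a mixture of the positive definite functions $e^{-rB}-e^{-rA}$, which is (iii).
\end{proof}

The following refinement of (iii) is needed in Section \ref{sec:half}.

\begin{lemma}\label{lem:strict}
For $\theta\in(0,1)$, the function $R^{H,\theta K}-\theta A^{\theta-1}R$ is positive definite on $\MM\setminus\{o\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} and the Gamma integral, it equals
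\[
\frac\theta{\Gamma(1-\theta)}\int_0^\infty e^{-rA}\bigl(e^{rR}-1-rR\bigr)\frac{\d r}{r^{1+\theta}}.
\]
The integrand is positive definite by \eqref{eq:eA} and Schur's product theorem.
\end{proof}

We also record the argument of \cite{BES} for $K>1$.

\begin{lemma}\label{lem:BES}
If $1<K\le2$ and $\dd^{2HK}$ is of negative type, then $G^{H,K}$ exists.
\end{lemma}

\begin{proof}
With $p=|x|^{2H}$ and $q=|y|^{2H}$, we have $R^{H,K}=R^{HK,1}+(p+q)^K-p^K-q^K$. The first term is positive definite. The rest is $2pq$ if $K=2$, and a positive multiple of $\int_0^\infty(1-e^{-rp})(1-e^{-rq})r^{-1-K}\d r$ if $K<2$.
\end{proof}

\section{The exact range on Euclidean spaces}\label{sec:Rn}

For $H\le1$ the function $|x-y|^{2H}$ is of negative type. In that case Theorems \ref{thm:log} and \ref{thm:bif} follow from Theorem \ref{thm:general}, Lemma \ref{lem:BES}, and \eqref{eq:nec} applied to a ray from the origin. For the rest of this section, fix $H>1$ and write
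\[
m=n/2,\qquad a\in[0,1),\qquad K=a/H,\qquad b=m-1+a.
\]

\subsection{Reduction to the radial part}
Let $\xi$ be the first coordinate of a uniform point of $\Sph^{n-1}$; for $n=1$ it is a random sign. For $\tau\in\R$, set
\begin{align*}
\rho_a(\tau)&:=\frac1a\Bigl((2\cosh H\tau)^{a/H}-\esp(2\cosh\tau-2\xi)^a\Bigr),\quad a\neq0,\\
\rho_0(\tau)&:=\frac1H\log(2\cosh H\tau)-\esp\log(2\cosh\tau-2\xi).
\end{align*}
For a kernel $C$ invariant under $O(n)$, let $\overline C(x,y):=\int_{O(n)}C(x,Uy)\,\d U$, where $\d U$ is the Haar probability measure. For $x,y\ne0$ and $\tau=\log(|x|/|y|)$,
\begin{equation}\label{eq:radial}
\overline{R^{H,K}}(x,y)=a|x|^a|y|^a\rho_a(\tau),\qquad\overline{\Gamma\topp H}(x,y)=H\rho_0(\tau).
\end{equation}
Both averages vanish if $x=0$ or $y=0$.

\begin{lemma}\label{lem:radial}
\begin{enumerate}[(i)]
\item For $a\in(0,1)$, $G^{H,K}$ exists if and only if $\rho_a$ is a positive definite function on $\R$.
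\item For $n\ge2$, $\rho_0$ is continuous, and $\Gamma\topp H$ is a covariance kernel if and only if $\rho_0$ is positive definite. In this case \eqref{eq:decomp} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be continuous, invariant and positive definite, and let $Y$ be a centered process with covariance $C$. Put $\overline Y(x)=\int Y(Ux)\,\d U$. Then $\overline Y$ and $Y-\overline Y$ have covariances $\overline C$ and $C-\overline C$, so these two functions are positive definite.

(i) The function $R^{H,K}-R^{a,1}$ depends only on $|x|$ and $|y|$. Hence
\[
R^{H,K}=\overline{R^{H,K}}+\bigl(R^{a,1}-\overline{R^{a,1}}\bigr),
\]
and the second term is positive definite. So $R^{H,K}$ is positive definite if and only if its average is, and we conclude by \eqref{eq:radial}.

(ii) We have $|\log(1-\xi/\cosh\tau)|\le\log2+|\log(1-\xi)|$, and the right-hand side is integrable for $n\ge2$. Thus $\rho_0$ is continuous and the average of $|\Gamma\topp1|$ is bounded.

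For $f(x)=|x|^{-n}g(\log|x|)$ with $g\in C_c(\R)$, the quadratic form of $\Gamma\topp H$ at $f$ is a positive constant times $\iint\rho_0(\tau-\tau')g(\tau)g(\tau')\,\d\tau\,\d\tau'$. This proves necessity.

Conversely, let $\Gamma_r\topp1$ be the function \eqref{eq:Gr} with $H=K=1$. Since $\Gamma\topp H-H\Gamma\topp1$ depends only on $|x|$ and $|y|$,
\[
\Gamma\topp H=H\bigl(\Gamma\topp1-\overline{\Gamma\topp1}\bigr)+\overline{\Gamma\topp H}=\int_0^\infty\Bigl[H\bigl(\Gamma_r\topp1-\overline{\Gamma_r\topp1}\bigr)+e^{-r}\,\overline{\Gamma\topp H}\Bigr]\d r.
\]
If $\rho_0$ is positive definite, then so is the integrand. The integral of its absolute value is at most $H|\Gamma\topp1|$ plus a constant, so by Fubini's theorem $\Gamma\topp H$ is a covariance kernel.
\end{proof}

\subsection{The spectral density}
For $c>0$, $c+\kappa>0$ and $v\in\R$, introduce
\begin{equation}\label{eq:Pi}
\Pi_{c,\kappa}(v):=\frac{|\Gamma(c+\kappa/2+\i v)|^2}{\Gamma(c)\Gamma(c+\kappa)}=\prod_{k=0}^\infty\frac{(c+k)(c+k+\kappa)}{(c+k+\kappa/2)^2+v^2},
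\end{equation}
where the second equality follows from Euler's product for $\Gamma$. Set
\[
\Phi_a(v):=\frac{\Pi_{1,-a}(v)}{\Pi_{m,a}(v)\,\Pi_{1,-K}(v/H)}.
\]
For $a>0$, the inequality \eqref{eq:main} says precisely that $\Phi_a(0)\ge1$.

\begin{lemma}\label{lem:FT}
For $a\in[0,1)$ the function $\rho_a$ is integrable, and for $u=2v\ne0$,
\begin{equation}\label{eq:FT}
\widehat\rho_a(u):=\int_\R e^{\i u\tau}\rho_a(\tau)\,\d\tau=\frac{2\,\Pi_{1,-K}(v/H)}{a^2+u^2}\bigl(\Phi_a(v)-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ range over the complex strip $-1/2<\re a<1$. For $|\tau|\ge1$, both terms of $a\rho_a(\tau)$ are $e^{a|\tau|}(1+O(e^{-|\tau|}))$. For $|\tau|\le1$ they are $O(1+|\tau|^{2\re a})$, because $2\cosh\tau-2\xi\ge\tau^2$. These bounds are locally uniform in $a$. So $a\mapsto a\rho_a$ is holomorphic with values in $L^1(\R)$. It vanishes at $a=0$, with derivative $\rho_0$. For fixed $u\ne0$, both sides of \eqref{eq:FT} are therefore real-analytic in $a\in(-1/2,1)$, and it suffices to treat $a\in(-1/2,0)$.

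In this range the two terms are separately integrable. The beta integral gives
\begin{equation}\label{eq:beta}
\int_\R e^{\i u\tau}(2\cosh H\tau)^K\d\tau=\frac{|\Gamma(-K/2+\i v/H)|^2}{2H\,\Gamma(-K)}=\frac{-2a}{a^2+u^2}\Pi_{1,-K}(v/H).
\end{equation}
For the other term we use the composition formula for Riesz kernels \cite[Chapter V, \S1]{Stein}. If $e$ is a unit vector, $\re\alpha>0$, $\re\beta>0$ and $\re(\alpha+\beta)<n$, then
\[
\int_{\R^n}|x-e|^{\alpha-n}|x|^{\beta-n}\d x=\pi^m\frac{\Gamma(\frac\alpha2)\Gamma(\frac\beta2)\Gamma(\frac{n-\alpha-\beta}2)}{\Gamma(\frac{n-\alpha}2)\Gamma(\frac{n-\beta}2)\Gamma(\frac{\alpha+\beta}2)};
\]
the complex case follows from the real one by analyticity. Take $\alpha=n+2a$ and $\beta=-a+\i u$, pass to polar coordinates with $|x|=e^\tau$, and divide by the area $2\pi^m/\Gamma(m)$ of $\Sph^{n-1}$. This yields
\[
\int_\R e^{\i u\tau}\esp(2\cosh\tau-2\xi)^a\d\tau=\frac{\Gamma(m)\Gamma(m+a)\,|\Gamma(-a/2+\i v)|^2}{2\,\Gamma(-a)\,|\Gamma(m+a/2+\i v)|^2}=\frac{-2a}{a^2+u^2}\cdot\frac{\Pi_{1,-a}(v)}{\Pi_{m,a}(v)}.
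\]
Subtracting this from \eqref{eq:beta} and dividing by $a$ gives \eqref{eq:FT}.
\end{proof}

\subsection{Only the zero frequency matters}
Define
\[
J(a):=\frac4{a^2}\log\Phi_a(0),\quad a\in(0,1),\qquad J(0):=\sum_{k=0}^\infty\frac1{(k+m)^2}-\frac{\pi^2}6\Bigl(1-\frac1{H^2}\Bigr).
\]
By Taylor's formula for $\log\Gamma$, the function $J$ is continuous on $[0,1)$. Also $J(a)\to-\infty$ as $a\uparrow1$, because of the factor $\Gamma(1-a)$. By the definition of $H_n$, the number $J(0)$ is positive, zero or negative according as $H<H_n$, $H=H_n$ or $H>H_n$.

The next two lemmas rest on counting sign changes, as in the theory of total positivity \cite{Karlin}.

\begin{lemma}\label{lem:zero}
For $a\in[0,1)$, we have $\widehat\rho_a\ge0$ on $\R$ if and only if $J(a)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi},
\begin{equation}\label{eq:sum}
\log\Phi_a(v)=\sum_{k=1}^\infty\bigl(\ell_v(Hk)+\ell_v(k+b)-\ell_v(k)\bigr),\qquad\ell_v(z):=\log\frac{(z-a/2)^2+v^2}{z(z-a)}.
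\end{equation}
All the arguments $Hk$, $k+b$ and $k$ are at least $\min(1,m+a)>a$. We have $\ell_v(\infty)=0$ and
\[
-\ell_v'(z)=\frac{(2z-a)(v^2+a^2/4)}{z(z-a)((z-a/2)^2+v^2)}.
\]
Hence $\log\Phi_a(v)=(v^2+a^2/4)\,j(v)$, where
\[
j(v):=\int_a^\infty\frac{(2z-a)D(z)}{z(z-a)}\cdot\frac{\d z}{(z-a/2)^2+v^2},\qquad D(z):=\floor{z/H}+\max(\floor{z-b},0)-\floor z.
\]
The function $D$ vanishes near $a$ and is $O(z)$, so the integral converges absolutely and $j$ is continuous. We have $j(0)=J(a)$, for $a=0$ as well. By Lemma \ref{lem:FT}, $\widehat\rho_a\ge0$ if and only if $j\ge0$. It remains to show that $j(0)\ge0$ implies $j\ge0$.

If $b\le0$, then $D\ge0$ and there is nothing to prove. Let $b>0$ and $z_0:=H(\floor b+1)$. We claim that
\begin{equation}\label{eq:sign}
D(z)\le0\mbox{ for }z<z_0,\qquad D(z)\ge0\mbox{ for }z\ge z_0.
\end{equation}
Write $D(z)=\floor{z/H}-N(z)$ with $N(z)=\min(\floor z,\floor z-\floor{z-b})$. The integer $\floor z-\floor{z-b}$ is $\floor b$ or $\floor b+1$, so
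\[
\min(\floor z,\floor b)\le N(z)\le\floor b+1.
\]
If $z<z_0$, then $\floor{z/H}\le\min(\floor z,\floor b)$, since $H>1$. If $z\ge z_0$, then $\floor{z/H}\ge\floor b+1$. This proves \eqref{eq:sign}.

Now the ratio
\[
\frac{(z_0-a/2)^2+v^2}{(z-a/2)^2+v^2}
\]
decreases in $v^2$ for $a<z<z_0$ and increases in $v^2$ for $z>z_0$. By \eqref{eq:sign}, $((z_0-a/2)^2+v^2)\,j(v)$ is therefore non-decreasing in $v^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:root}
If $0\le a<a'<1$ and $J(a)\le0$, then $J(a')<0$.
\end{lemma}

\begin{proof}
Put $w_a(t)=2(e^{at/2}-1)/a$ and $w_0(t)=t$. For $a>0$, Frullani's integral gives $4a^{-2}\ell_0(z)=\int_0^\infty e^{-zt}w_a(t)^2\,\d t/t$. Summing as in \eqref{eq:sum}, we obtain
\[
J(a)=\int_0^\infty\frac{w_a(t)^2}{t(e^t-1)}\,q_a(t)\,\d t,\qquad q_a(t):=\frac{e^t-1}{e^{Ht}-1}+e^{-(m-1+a)t}-1.
\]
The same formula holds for $a=0$, by $z^{-2}=\int_0^\infty te^{-zt}\d t$.

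The logarithmic derivative of $t\mapsto e^{ct}-1$ is $c/(1-e^{-ct})$. It increases in $c>0$, starting from the value $1/t$. So $(e^t-1)/(e^{Ht}-1)$ decreases in $t$, and $w_{a'}/w_a$ increases in $t$.

Assume that $J(a)\le0$. Then $b>0$, for otherwise $q_a>0$. So $q_a$ decreases from $1/H$ to $-1$, and it changes sign at a single point $t_0$. Since $q_{a'}<q_a$,
\[
J(a')<\int_0^\infty\frac{w_{a'}(t)^2}{t(e^t-1)}\,q_a(t)\,\d t\le\frac{w_{a'}(t_0)^2}{w_a(t_0)^2}\,J(a)\le0.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:bif} and \ref{thm:log}}
A continuous integrable function is positive definite if and only if its Fourier transform is non-negative. By Lemmas \ref{lem:radial} and \ref{lem:zero}, for $a=HK\in(0,1)$ the process $G^{H,K}$ thus exists if and only if $J(a)\ge0$, which is \eqref{eq:main}.

The case $HK>1$ is excluded by \eqref{eq:nec}. If $G^{H,1/H}$ existed, Theorem \ref{thm:general}(iii) would give $J\ge0$ on $(0,1)$, contradicting $J(1-)=-\infty$.

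If $H<H_n$, then $J(0)>0$. By continuity and Lemma \ref{lem:root}, $J$ has exactly one zero, and is positive before it and negative after it. If $H\ge H_n$, then $J(0)\le0$, so $J<0$ on $(0,1)$. This proves Theorem \ref{thm:bif}.

For $H<H_n$, Theorem \ref{thm:log} now follows from Theorem \ref{thm:general} with $K=K_n(H)$. In the remaining case $n\ge3$ and $H\ge H_n$, we apply Lemma \ref{lem:radial}(ii) and Lemma \ref{lem:zero} with $a=0$. They show that $\Gamma\topp H$ is a covariance kernel if and only if $J(0)\ge0$, that is, $H=H_n$, and that \eqref{eq:decomp} then holds. \qed

\section{The exact range on the half-line}\label{sec:half}

We prove Theorem \ref{thm:half}. Let $H>1$ and $a=HK\in(0,1)$. We have $R^{H,K}(s,t)=(st)^a\varphi_K(\log(s/t))$ with
\[
\varphi_K(\tau)=(2\cosh H\tau)^K-|2\sinh(\tau/2)|^{2a}.
\]
This function is integrable, and its Fourier transform is computed in \cite[Section 4]{LV}. After an application of the reflection formula, the result reads
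\[
\widehat\varphi_K(u)=\frac{2a}{a^2+u^2}\Bigl(T_a(u)-\Pi_{1,-K}\Bigl(\frac u{2H}\Bigr)\Bigr),\qquad T_a(u):=\frac{\Gamma(1+2a)\cosh(\pi u)\,|\Gamma(1-a+\i u)|^2}{\Gamma(1+a)\Gamma(1-a)}.
\]
Note that $\Psi_K(u)=T_a(u)/\Pi_{1,-K}(u/(2H))$. So $G^{H,K}$ exists if and only if $\Psi_*(K):=\inf_{u\ge0}\Psi_K(u)\ge1$. Keeping only the first factor in \eqref{eq:Pi}, we see that
\begin{equation}\label{eq:lower}
\Psi_K(u)\ge T_a(u)\Bigl(1+\frac{u^2}{4H^2}\Bigr).
\end{equation}

\medskip\noindent(i) {\em The threshold.} By Stirling's formula, $\Psi_K(u)\to\infty$ as $u\to\infty$, locally uniformly in $K$. So the infimum is attained and $\Psi_*$ is continuous. Since $T_{1/2}\equiv2$, we have $\Psi_*(1/(2H))\ge2$. Also $\Psi_K(1)\to0$ as $K\uparrow1/H$. By Theorem \ref{thm:general}(iii) and \eqref{eq:nec}, the admissible values of $K$ form an interval $(0,K_+]$ with $1/(2H)<K_+<1/H$ and $\Psi_*(K_+)=1$.

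Let $K<K_+$. By Lemma \ref{lem:strict}, the function
\[
\varphi_K(\tau)-\frac K{K_+}(2\cosh H\tau)^{K-K_+}\varphi_{K_+}(\tau)
\]
is positive definite. The Fourier transform of $(2\cosh H\tau)^{K-K_+}$ is strictly positive, by the first equality in \eqref{eq:beta}, which holds for every negative exponent. The function $\widehat\varphi_{K_+}$ is non-negative and not identically zero. Their convolution is strictly positive, and hence so is $\widehat\varphi_K$. Thus $\Psi_*(K)>1$, and $K_+$ is the only solution of $\Psi_*(K)=1$.

\medskip\noindent(ii) {\em The system.} Let $a\in(1/2,1)$. The products for $\cosh$ and $\Gamma$ give, for $u>0$,
\begin{align*}
\frac{\Psi_K'(u)}{2u\Psi_K(u)}&=\sum_{k=1}^\infty\Bigl(\frac1{(k-\frac12)^2+u^2}-\frac1{(k-a)^2+u^2}+\frac1{(2Hk-a)^2+u^2}\Bigr)\\
&=\int_0^\infty\frac{2yD_+(y)}{(y^2+u^2)^2}\,\d y,
\end{align*}
where $D_+(y)=\floor{y+1/2}-\floor{y+a}+\floor{(y+a)/(2H)}$. The first two terms of $D_+$ add up to $0$ or $-1$. So $D_+\le0$ before $y_0=2H-a$, and $D_+\ge0$ after it. As in Lemma \ref{lem:zero}, the product of the last integral with $(y_0^2+u^2)^2$ is strictly increasing in $u$. Therefore $\Psi_K$ has at most one critical point in $(0,\infty)$, and such a point is its global minimum.

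It follows that every solution of the system satisfies $\Psi_*(K)=1$. Hence $K=K_+$, and $u$ is unique. Conversely, by \eqref{eq:lower},
\[
\Psi_K(0)\ge\frac{\Gamma(1+2a)\Gamma(1-a)}{\Gamma(1+a)}>1\quad\mbox{for }a\in(1/2,1).
\]
So $\Psi_{K_+}$ attains its minimum $1$ at some $u>0$, and the system has a solution.

\medskip\noindent(iii) {\em The asymptotics.} Fix $c>0$, put $\epsilon=c/\log H$ and $2a=1+\epsilon$, and let $H\to\infty$. We have $\re(\Gamma'/\Gamma)(x+\i u)=\log(1+u)+O(1)$, uniformly in $x\in[1/4,1/2]$ and $u\ge0$. Comparing $T_a$ with $T_{1/2}\equiv2$, we find
\[
T_a(u)=(2+o(1))(1+u)^{-\epsilon}\quad\mbox{uniformly in }u\ge0.
\]
For $u\le H$, we have $(1+u)^\epsilon\le(1+H)^\epsilon$. For $u>H$ and $\epsilon\le1/4$,
\[
(1+u)^\epsilon\le(1+H)^\epsilon(u/H)^\epsilon\le(1+H)^\epsilon\Bigl(1+\frac{u^2}{4H^2}\Bigr).
\]
So \eqref{eq:lower} gives $\liminf\Psi_*(K)\ge2e^{-c}$. On the other hand, at $u=H/\log H$ we have $\Pi_{1,-K}(u/(2H))\to1$ and $\Psi_K(u)\to2e^{-c}$. Hence $\Psi_*(K)\to2e^{-c}$. For large $H$, the process therefore exists if $c<\log2$ and does not exist if $c>\log2$. \qed

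\section{The exact range on hyperbolic spaces}\label{sec:hyp}

We prove Theorem \ref{thm:hyp}. The metric of $\HH^n$ is of negative type \cite{FH,Istas}, so sufficiency follows from Theorem \ref{thm:general} and Lemma \ref{lem:BES}. The condition $K\le2$ is necessary by \eqref{eq:nec}, applied to a geodesic ray from $o$. For the other two conditions we use the law of cosines: if $\omega$ is the angle between $x$ and $y$ at $o$, then
\begin{equation}\label{eq:cos}
\sinh^2\frac{\dd(x,y)}2=\sinh^2\frac{|x|-|y|}2+\sinh|x|\sinh|y|\sin^2\frac\omega2.
\end{equation}

\medskip\noindent(i) {\em Necessity of $H\le1/2$.} Let $x$ and $y$ be independent and uniform on the shell $\{L\le|x|\le L+1\}$, where $L\ge1$. The law of $\omega$ does not depend on $L$, and $\log\sin(\omega/2)$ is integrable because $n\ge2$. By \eqref{eq:cos} and the convexity of $\sinh$, we have $\sin(\omega/2)\le\dd(x,y)/(2L)\le2$. Moreover, $\dd(x,y)/(2L)\to1$ as $L\to\infty$ for each $\omega>0$. By dominated convergence,
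\[
\esp\,\Gamma\topp H(x,y)\to(1-2H)\log2,\qquad L^{-2HK}\,\esp R^{H,K}(x,y)\to2^K-2^{2HK}.
\]
These expectations are the values of the two quadratic forms at the uniform density on the shell, and both limits are negative if $H>1/2$.

\medskip\noindent(ii) {\em Necessity of $2HK\le1$.} Suppose that $G^{H,K}$ exists and that $p:=2HK>1$. Let $x^*$ be the reflection of $x$ through $o$. The covariance of $G^{H,K}(x)-G^{H,K}(x^*)$ is a positive multiple of $\dd^p(x,y^*)-\dd^p(x,y)$, so this function is positive definite.

In a hyperbolic plane through $o$, let $x_{s,j}$ be the point with polar coordinates $(Ls,je^{-L})$, for $s>1$ and $j=1,\dots,N$. By \eqref{eq:cos}, as $L\to\infty$,
\[
\frac{\dd(x_{s,i},x_{t,j}^*)}L\to s+t,\qquad\frac{\dd(x_{s,i},x_{t,j})}L\to\begin{cases}s+t-2,&i\ne j,\\|s-t|,&i=j.\end{cases}
\]
Averaging over $i$ and $j$ and then letting $N\to\infty$, we find that $(s+t)^p-(s+t-2)^p$ is positive definite on $(1,\infty)$. Replace $(s,t)$ by $(cs,ct)$, divide by $c^{p-1}$, and let $c\to\infty$. It follows that $(s+t)^{p-1}$ is positive definite on $(0,\infty)$. The Cauchy--Schwarz inequality then gives $(s+t)^2\le4st$, which is false for $s\ne t$. \qed

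\end{document}
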